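\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cmc}{\mathcal{M}_{\C}(r,c)}
\newcommand{\nak}{\mathcal{M}(r,c)}
\newcommand{\main}{\mathcal{X}(r,c)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Solving the complex ADHM equations:\\ rationality, extension from a plane\\ and pencils of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

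\begin{abstract}
We prove that the component of the moduli space of framed instanton sheaves on $\p^3$ which contains the Yang--Mills instantons is rational whenever the charge $c$ and the rank $r$ satisfy $c<2r$ and $(r,c)\neq(2,3)$. Its general point is found by solving linear equations, and this is the exact range in which the method applies. For all ranks $r\geq2$ and all charges, we show that every framed torsion-free sheaf on a plane extends to an instanton sheaf on $\p^3$. Thus the evaluation map of Frenkel and Jardim is surjective. We also give a closed formula for rank two instanton bundles of charge $ab$ in terms of two pencils of binary forms.
\end{abstract}

\tableofcontents

\section*{Introduction}

The complex ADHM equations of Donaldson \cite{D} form a system of $3c^2$ quadratic equations in $4c^2+4rc$ unknowns. Frenkel and Jardim \cite{FJ} identified the space $\cmc$ of their stable solutions with the moduli space of framed instanton sheaves on $\p^3$ of rank $r$ and charge $c$. They proposed to study it through the evaluation map to the space $\nak$ of framed torsion-free sheaves on a plane, and raised the question of the surjectivity of this map. The space $\cmc$ is more complicated than was first thought: Hauzer and Langer \cite{HL} showed that it is in general singular or reducible. It does have a distinguished irreducible component $\main$, namely the one containing the $SU(r)$ instantons on $S^4$.

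To solve the equations explicitly means to parametrize this component by rational functions. Most work on this problem concerns unframed bundles of rank two. There rationality is known for $c=1,2,3,5$, and Markushevich and Tikhomirov proved unirationality for $c\leq7$; see \cite{MT} and its references. Rationality for arbitrary charge has been announced by Halic and Tajarod \cite{HT}, although the later paper \cite{MT} treats the problem as open. Our arguments use neither \cite{HT} nor the smoothness and irreducibility statements of \cite{JV,T}.

Our main result is that $\main$ is rational for $c<2r$, with the case $(r,c)=(2,3)$ set aside. The inequality $c<2r$ says exactly that the sum of the degrees of the equations is less than the number of unknowns. We start from an observation which Barth \cite{B} used in rank two, and which also underlies \cite{MT}: the equations become linear once half of the unknowns are fixed. We must then show that this linear system has maximal rank, and that its solutions lie on the correct component. Both facts are established near configurations of lines. In the extreme case $c=2r-1$ the lines are taken to form a skew polygon.

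The paper has three sections. In Section 1 we prove the rationality theorem. In Section 2 we answer the question of Frenkel and Jardim: \emph{the evaluation map is surjective for all $r\geq2$ and all $c$}. For locally free sheaves this is a consequence of Donaldson's theorem \cite{D}, which we use; the new point is that arbitrary singularities can be prescribed. In Section 3 we write down rank two instanton bundles of arbitrarily large charge as kernels of maps defined on Schwarzenberger bundles. An appendix contains a fact from linear algebra.

These results fall short of the two principal problems about $\cmc$. We do not decide whether it is connected, as was conjectured in \cite{FJ}, and we do not determine the birational type of $\main$ for $c\geq2r$.

\section{Complex ADHM equations}

We first fix notation and define $\main$. Throughout, $r\geq2$ and $c\geq1$.

\subsection{The instanton component}

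Let $V$ and $W$ be complex vector spaces of dimensions $c$ and $r$, and let $R_k$ be the space of forms of degree $k$ in $z,w$. A \emph{complex ADHM datum} is a quadruple
$$ A,B\in\End(V)\otimes R_1,\quad I\in\Hom(W,V)\otimes R_1,\quad J\in\Hom(V,W)\otimes R_1 . $$
It is a \emph{solution} if
\begin{equation}\label{adhm}
\mu(A,B,I,J):=[A,B]+IJ=0 \quad\text{in }\End(V)\otimes R_2 .
\end{equation}
It is \emph{$\C$-stable} if, for each $p\in\p^1$, the subspace $I_p(W)$ generates $V$ under $A_p$ and $B_p$. The $\C$-stable solutions form a principal $GL(V)$-bundle over the scheme $\cmc$, see \cite{FJ,HL}.

We call a solution \emph{unobstructed} if the derivative of $\mu$ is surjective there. At an unobstructed $\C$-stable solution, $\cmc$ is smooth of dimension $4rc$. In particular, a connected set of such solutions lies on one, and only one, irreducible component.

Give $V$ and $W$ Hermitian structures. A datum is \emph{real} if it has the form
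\begin{equation}\label{real}
A=zB_1-wB_2^\dagger,\quad B=zB_2+wB_1^\dagger,\quad I=zi-wj^\dagger,\quad J=zj+wi^\dagger .
\end{equation}
On real data $\mu$ is the hyperk\"ahler moment map of $U(V)$, and $\mu$ is the complexification of that map. A hyperk\"ahler moment map is a submersion at every zero with trivial stabilizer, so real $\C$-stable solutions are unobstructed.

We recall Donaldson's theorem \cite{D}: evaluation at $[1:0]$ identifies the real $\C$-stable solutions modulo $U(V)$ with the locally free locus in $\nak$. The corresponding bundles on $\p^3$ are trivial on all twistor lines. Since $\nak$ is smooth and connected \cite{N,CB}, the real $\C$-stable solutions form a connected set.

\begin{definition}
The \emph{instanton component} $\main$ is the unique irreducible component of $\cmc$ containing the real solutions. It has dimension $4rc$.
\end{definition}

For fixed $(A,I)$, equation (\ref{adhm}) says that $(B,J)$ belongs to the kernel of the linear map
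\begin{gather*}
\Phi_{A,I}:\big(\End(V)\oplus\Hom(V,W)\big)\otimes R_1\longrightarrow\End(V)\otimes R_2,\\
\Phi_{A,I}(B,J)=[A,B]+IJ .
\end{gather*}

\subsection{Diagonal solutions}

Fix a basis of $V$ and a basis $e_1,\dots,e_r$ of $W$. Denote the rows of $I$ by $I_k\in W^*\otimes R_1$ and the columns of $J$ by $J_l\in W\otimes R_1$. In this subsection
$$ A=\mathrm{diag}(a_1,\dots,a_c),\qquad B=\mathrm{diag}(b_1,\dots,b_c), $$
and the linear forms $a_k$ are distinct. Let $p_{kl}\in\p^1$ be the zero of $a_k-a_l$. We say that $k$ \emph{meets} $l$ if $k\neq l$ and $(b_k-b_l)(p_{kl})=0$. This means that the corresponding lines $\{x+a_k=y+b_k=0\}$ and $\{x+a_l=y+b_l=0\}$ in $\p^3$ intersect. To evaluate forms, we fix a vector representing each point $p_{kl}$.

For an index $l$ and a set $S\subset\{1,\dots,c\}\setminus\{l\}$, consider the map
$$ \Psi_{l,S}:W\otimes R_1\longrightarrow R_2\oplus\C^S,\qquad
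\Psi_{l,S}(v)=\Big(I_lv,\ \big((I_kv)(p_{kl})\big)_{k\in S}\Big). $$
We write $\Psi_l$ when $S$ consists of all indices other than $l$.

\begin{proposition}\label{diag}
With this notation:
\begin{enumerate}
\item $\coker\Phi_{A,I}=\bigoplus_l\coker\Psi_l$. If every $\Psi_l$ is injective, then $\ker\Phi_{A,I}$ consists of the pairs $(B,0)$ with $B$ diagonal.
\item Let $(A,B,I,J)$ be a solution with $A,B$ diagonal, and let $S(l)$ be the set of indices meeting $l$. If every $\Psi_{l,S(l)}$ is surjective, then the solution is unobstructed.
\end{enumerate}
\end{proposition}

\begin{proof}
The $(k,l)$ entry of the derivative of $\mu$ in the direction $(\dot A,\dot B,0,\dot J)$ is
\begin{equation}\label{entry}
(a_k-a_l)\dot B_{kl}-(b_k-b_l)\dot A_{kl}+I_k\dot J_l .
\end{equation}
Setting $\dot A=0$ gives $\Phi_{A,I}(\dot B,\dot J)$. The first term of (\ref{entry}) produces exactly the matrices with zero diagonal whose $(k,l)$ entry vanishes at $p_{kl}$, and it is zero exactly when $\dot B$ is diagonal. Modulo these matrices, the last term is $\bigoplus_l\Psi_l$. This proves the first statement.

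If $k\neq l$ and $k$ does not meet $l$, then $a_k-a_l$ and $b_k-b_l$ are a basis of $R_1$. The first two terms of (\ref{entry}) then produce an arbitrary element of $R_2$ in the position $(k,l)$. The second statement follows.
\end{proof}

\begin{proposition}\label{interp}
For a general diagonal $A$ and a general $I$, the map $\Psi_{l,S}$ is surjective whenever $|S|\leq2r-3$. Moreover, $(A,B,I,J)$ is $\C$-stable for all $B$ and $J$.
\end{proposition}

\begin{proof}
Choose $A$ so that, for each $l$, the points $p_{kl}$ with $k\neq l$ are distinct. Surjectivity is an open condition on $I$, so it suffices to give one example for each pair $(l,S)$. Take $I_l=ze_1^*+we_2^*$. Then $v\mapsto I_lv$ maps onto $R_2$, with kernel
$$ K=\C\,(we_1-ze_2)\ \oplus\ \bigoplus_{m\geq3}e_m\otimes R_1 ,\qquad \dim K=2r-3 . $$
The covectors $I_k(p_{kl})$, $k\in S$, can be chosen freely. For one index $k$, choose a covector in the span of $e_1^*,e_2^*$ which does not vanish on $(we_1-ze_2)(p_{kl})$. For the other indices use $e_3^*,\dots,e_r^*$, each at most twice. Evaluations at two distinct points are independent on $R_1$, so the resulting functionals on $K$ are independent. Hence $\Psi_{l,S}$ is surjective.

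For the last statement, note that at each $p\in\p^1$ an eigenvalue of $A_p$ has multiplicity at most two. Since $r\geq2$, a general row $I_k$ vanishes nowhere on $\p^1$. For general $I$ the covectors $I_k(p_{kl})$ and $I_l(p_{kl})$ are also independent. Thus no eigenvector of $A_p^*$ annihilates $I_p(W)$, and $I_p(W)$ generates $V$ under $A_p$ alone.
\end{proof}

Let $\mathcal{D}$ be the vector space of data $(A,B,I,0)$ with $A$ and $B$ diagonal. All of them are solutions.

\begin{proposition}\label{onmain}
Every unobstructed $\C$-stable point of $\mathcal{D}$ lies on $\main$.
\end{proposition}

\begin{proof}
These points form a Zariski open, hence connected, subset of $\mathcal{D}$. It is therefore enough to join one of them to a real solution through unobstructed $\C$-stable solutions.

We use the solutions of 't Hooft. Choose distinct points $(\alpha_k,\beta_k)\in\C^2$, and for $t\in\C$ put
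\begin{gather*}
a_k=z\alpha_k-w\bar\beta_k,\qquad b_k=z\beta_k+w\bar\alpha_k,\\
I_k=ze_1^*+we_2^*,\qquad J_l=t\,(we_1-ze_2).
\end{gather*}
Then $[A,B]=0$ and $IJ=0$. For $k\neq l$ the forms $a_k-a_l$ and $b_k-b_l$ have determinant $|\alpha_k-\alpha_l|^2+|\beta_k-\beta_l|^2\neq0$, so no two indices meet. By Proposition \ref{diag}, these solutions are unobstructed. They are $\C$-stable, because the joint eigenvalues of $A_p,B_p$ are distinct and no $I_k$ has a zero. For $t=0$ we get a point of $\mathcal{D}$. For $t=1$ we get a datum of the form (\ref{real}), if the chosen bases are declared orthonormal.
\end{proof}

\subsection{Rationality}

Let $\mathcal{U}$ be the open set of all pairs $(A,I)$ for which $\Phi_{A,I}$ is surjective; here $A$ need not be diagonal. The solutions lying over $\mathcal{U}$ form a vector bundle $\mathcal{K}\to\mathcal{U}$ of rank $2rc-c^2$. This is an open subset of the scheme of all solutions, and it is irreducible if it is non-empty.

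\begin{proposition}\label{key}
If $c<2r$ and $(r,c)\neq(2,3)$, then $\mathcal{K}$ is non-empty, and its closure contains an unobstructed $\C$-stable point of $\mathcal{D}$.
\end{proposition}

\begin{proof}
Take $(A,I)$ as in Proposition \ref{interp}. If $c\leq2r-2$, then every $\Psi_l$ is surjective. By Proposition \ref{diag} we have $(A,I)\in\mathcal{U}$, and $(A,0,I,0)$ is the required point.

Now let $c=2r-1$, so that $c\geq5$. By Proposition \ref{interp}, deleting any one of the coordinates $k\neq l$ turns $\Psi_l$ into an isomorphism. Hence $\Psi_l$ is injective, its cokernel is one-dimensional, and each coordinate vector of $\C^{c-1}$ has non-zero class in that cokernel. Proposition \ref{diag} gives
$$ \ker\Phi_{A,I}=\{(B,0)\ |\ B\text{ diagonal}\},\qquad \coker\Phi_{A,I}\simeq\C^c . $$

Read the indices modulo $c$ and put $q_l=p_{l,l+1}$. Choose $\nu\in R_1$ vanishing at none of the $q_l$. Let $N$ be the matrix with entries $N_{l+1,l}=\nu$ and all other entries zero. Then
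$$ \Phi_{A+\epsilon N,I}(B,J)=\Phi_{A,I}(B,J)+\epsilon[N,B]. $$
For diagonal $B$, the only entries of $[N,B]$ which can be non-zero are $[N,B]_{l+1,l}=\nu\,(b_l-b_{l+1})$. Up to a non-zero factor in each coordinate, the induced map $\theta:\ker\Phi_{A,I}\to\coker\Phi_{A,I}$ is therefore
$$ \theta(b_1,\dots,b_c)=\big((b_l-b_{l+1})(q_l)\big)_{l=1,\dots,c}. $$
As $q_{l-1}\neq q_l$, the form $b_l$ is determined by its values at these two points, and these values are arbitrary. Thus $\theta$ is surjective. By Proposition \ref{perturb} in the Appendix, $(A+\epsilon N,I)\in\mathcal{U}$ for small $\epsilon\neq0$, and $(A,B,I,0)$ lies in the closure of $\mathcal{K}$ for every $B\in\ker\theta$.

An element of $\ker\theta$ is a closed polygon of lines. The numbers $h_l=b_l(q_l)=b_{l+1}(q_l)$ are coordinates on $\ker\theta$. The form $b_l$ is given by $h_{l-1},h_l$, while $b_{l+2}$ is given by $h_{l+1},h_{l+2}$. These four coordinates are distinct, so for general $B\in\ker\theta$ the index $l+2$ does not meet $l$. Consequently $|S(l)|\leq c-2=2r-3$ for all $l$. By Propositions \ref{diag} and \ref{interp}, the solution $(A,B,I,0)$ is unobstructed and $\C$-stable.
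\end{proof}

We can now prove our main result.

\begin{theorem}\label{main1}
The following conditions are equivalent:
\begin{enumerate}
\item $c<2r$ and $(r,c)\neq(2,3)$;
\item a general pair $(A,I)$ can be completed to a solution representing a point of $\main$.
\end{enumerate}
When they hold, $\main$ is a rational variety. More precisely, it is birational to a vector bundle of rank $2rc-c^2$, with fibres $\ker\Phi_{A,I}$, over an open subset of $\C^{c^2+2rc}$.
\end{theorem}

\begin{proof}
Assume the first condition. The closure of $\mathcal{K}$ is an irreducible component of the scheme of solutions. By Propositions \ref{key} and \ref{onmain}, it passes through a smooth point of that scheme lying over $\main$. Hence the $\C$-stable points of $\mathcal{K}$, modulo $GL(V)$, form a dense open subset of $\main$. This gives the second condition.

Put $p=[1:0]$. For general $(A,I)$, the vector $v=I_p(e_1)$ is cyclic for $A_p$. There is then a unique element of $GL(V)$ taking $v,A_pv,\dots,A_p^{c-1}v$ to our fixed basis. In other words, the orbit of $(A,I)$ contains exactly one pair for which $v$ is the first basis vector and $A_p$ is a companion matrix. Such pairs form an affine space $\mathcal{P}$ of dimension $c^2+2rc$. Therefore $\main$ is birational to the restriction of $\mathcal{K}$ to $\mathcal{P}\cap\mathcal{U}$, which is a rational variety.

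Conversely, suppose that the first condition fails. Then $c\geq3$ and $2rc-c^2\leq3$. At a general point of $\main$ we have $J\neq0$ and $A$ is not a scalar matrix, since this holds at the real solutions constructed above. The substitutions
$$ (B,J)\longmapsto(sB+tA+\lambda\mathbf{1},\ sJ),\qquad s\in\C^*,\ t\in\C,\ \lambda\in R_1, $$
form a connected group preserving the $\C$-stable solutions, so they preserve the component. They fix $(A,I)$ and have four-dimensional general orbits. The solutions lying over $\main$ form a variety of dimension $c^2+4rc$. Its image in the space of pairs $(A,I)$ thus has dimension at most $c^2+4rc-4$, which is less than $2c^2+2rc$.
\end{proof}

\begin{remark}
The proof gives a procedure for writing the general solution: choose the entries of $(A,I)\in\mathcal{P}$ freely, and solve $\Phi_{A,I}(B,J)=0$ by Cramer's rule. In particular the parametrization is defined over $\mathbb{Q}$. It does not respect the real structure (\ref{real}). In the excluded case $(r,c)=(2,3)$, the unframed moduli space is rational by the work of Ellingsrud and Str{\o}mme \cite{ES}.
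\end{remark}

\section{Sheaves on $\p^3$}

Let $\ell_\infty=\{z=w=0\}\subset\p^3$. We use the following description from \cite[Section 2]{FJ}; see also \cite{HL}. The points of $\cmc$ are the torsion-free sheaves $\cE$ of rank $r$ with $c_2(\cE)=c$ and
\begin{equation}\label{adm}
H^1(\cE(-2))=H^2(\cE(-2))=0 ,
\end{equation}
together with a trivialization on $\ell_\infty$. A point $p\in\p^1$ determines a plane $\Pi\supset\ell_\infty$, and the evaluation map $\varepsilon_p:\cmc\to\nak$ sends $\cE$ to $\cE|_\Pi$. By a change of coordinates we may assume that $\Pi=\{w=0\}$.

\subsection{Extending a sheaf of finite length}

The open set $\p^3\setminus\ell_\infty$ is the total space of $\cO_{\p^1}(1)^{\oplus2}$. Given a vector space $U$ and commuting elements $A,B\in\End(U)\otimes R_1$, we let $x$ and $y$ act on $U\otimes\cO_{\p^1}(1)$ through $A$ and $B$. This defines a one-dimensional sheaf $\cL(A,B)$ on $\p^3$ with support disjoint from $\ell_\infty$. Multiplication by $w$ is injective on it, and $\cL(A,B)(-2)$ has no cohomology.

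The obvious extension of a sheaf of finite length is its product with a line. This needs as many generators along the whole line as at the given point, which can be too many for our purpose. The next result deforms it so that one generator suffices away from $\Pi$.

\begin{proposition}\label{curve}
Let $Q$ be a coherent sheaf on $\Pi$ supported at a point $P\notin\ell_\infty$, and let $\ell$ be a line through $P$ disjoint from $\ell_\infty$. There is a flat family of sheaves $\cL_\epsilon=\cL(A_\epsilon,B)$, $\epsilon\in\C$, such that:
\begin{enumerate}
\item $\cL_\epsilon|_\Pi\simeq Q$ for all $\epsilon$;
\item $\cL_0$ is an iterated extension of copies of $\cO_\ell(1)$;
\item for $\epsilon\neq0$, the fibres of $\cL_\epsilon$ outside $\Pi$ have dimension at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding linear forms in $z,w$ to $x$ and $y$, we may assume that $\ell=\{x=y=0\}$. The functions $x/z$ and $y/z$ act on $U=H^0(Q)$ by commuting nilpotent operators $X$ and $Y$.

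The space $\bar U=U/YU$ is filtered by the images $F_m$ of the subspaces $\ker Y^m$, and $X$ preserves this filtration. Choose a basis of $\bar U$, adapted to the filtration, in which $X$ is strictly triangular. Lift each basis vector in $F_m\setminus F_{m-1}$ to $\ker Y^m$. As in the usual construction of a Jordan basis, $U$ is the direct sum of the cyclic $\C[Y]$-modules generated by these lifts. Choose distinct scalars $\gamma_k$, and let $C$ act on the $k$-th summand as $Y+\gamma_k$. Then $C$ commutes with $Y$, it has one Jordan block for each eigenvalue, and it induces the diagonal matrix $(\gamma_k)$ on $\bar U$. Put
$$ A_\epsilon=zX+\epsilon wC,\qquad B=zY . $$
These matrices commute. The first two properties are clear.

The fibre of $\cL_\epsilon$ at $[x:y:z:w]$ is $U/\big((A_\epsilon-x)U+(B-y)U\big)$. Assume that $\epsilon w\neq0$. If $z\neq0$, the fibre vanishes unless $y=0$, and in that case it is the cokernel of $A_\epsilon-x$ on $\bar U$. There $A_\epsilon$ is triangular with distinct diagonal entries $\epsilon w\gamma_k$, so the cokernel has dimension at most one. If $z=0$, the fibre is a quotient of the cokernel of $\epsilon wC-x$ on $U$, which again has dimension at most one.
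\end{proof}

\subsection{Surjectivity of the evaluation map}

\begin{theorem}\label{main2}
For all $r\geq2$, $c\geq1$ and $p\in\p^1$, the map $\varepsilon_p:\cmc\to\nak$ is surjective.
\end{theorem}

\begin{proof}
Let $E$ be a framed torsion-free sheaf on $\Pi$, put $G=E^{**}$, and consider the sequence
$$ 0\to E\to G\stackrel{\varphi_0}{\longrightarrow}Q\to0 . $$
By Donaldson's theorem, $G$ is the restriction of a framed instanton bundle $\cG$ which is trivial on all twistor lines. If $c_2(G)=0$, then $G$ is trivial and we take $\cG$ trivial.

Each point $P$ in the support of $Q$ lies on a unique twistor line $\ell_P$. This line is disjoint from $\ell_\infty$, so it meets $\Pi$ only at $P$. Hence the lines $\ell_P$ are pairwise disjoint. Apply Proposition \ref{curve} at each $P$ and take the direct sum, still denoted by $\cL_\epsilon$. For small $\epsilon$ the summands have disjoint supports.

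The sheaf $\cG^*\otimes\cL_0(-2)$ is an iterated extension of the sheaves $\cO_{\ell_P}(-1)$, so its $H^1$ vanishes. By semicontinuity we can fix a small $\epsilon\neq0$ such that $\cL=\cL_\epsilon$ satisfies
$$ H^1(\cG^*\otimes\cL(-2))=0 . $$
Thus the one-dimensional sheaf $\mathcal{F}=\cG^*\otimes\cL(-1)$ is $0$-regular. It is therefore globally generated and has $H^1(\mathcal{F})=0$, and we obtain an exact sequence
$$ 0\to H^0(\mathcal{F})\stackrel{w}{\longrightarrow}\Hom(\cG,\cL)\longrightarrow\Hom(G,Q)\to0 . $$

Consider the affine space of all lifts $\varphi:\cG\to\cL$ of $\varphi_0$. By Nakayama's lemma, each lift is surjective along $\Pi$. At a point of the support of $\cL$ outside $\Pi$, the fibre of $\cL$ is one-dimensional. Since $\mathcal{F}$ is globally generated, the lifts which are not surjective at that point form an affine subspace of codimension $r$. The support is a curve and $r\geq2$, so a general lift $\varphi$ is surjective everywhere.

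The sheaf $\cE=\ker\varphi$ is torsion-free and inherits the framing of $\cG$. It satisfies (\ref{adm}), because $\cG$ does and $\cL(-2)$ has no cohomology. As $w$ is injective on $\cL$, the sequence $0\to\cE\to\cG\to\cL\to0$ remains exact on $\Pi$. Hence $\cE|_\Pi\simeq E$ as framed sheaves, and in particular $c_2(\cE)=c$.
\end{proof}

In terms of matrices, the theorem reads as follows.

\begin{corollary}
For $r\geq2$, every stable solution of $[B_1,B_2]+ij=0$ is the value at $[1:0]$ of a $\C$-stable solution of the complex ADHM equations.
\end{corollary}

\section{Instantons from two pencils}

We now construct special solutions outside the range of Theorem \ref{main1}. In this section $\p^3$ is the space of binary cubics $\rho$ up to scale, and $u_1,u_2,u_3$ denote the roots of $\rho$ in an affine coordinate $u$.

\subsection{The construction}

Let $a\geq1$, and let $f=\langle f_0,f_1\rangle\subset R_{a+1}$ be a pencil without base points. Its B\'ezoutian
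$$ \beta_f(u,v)=\frac{f_0(u)f_1(v)-f_1(u)f_0(v)}{u-v} $$
is symmetric of bidegree $(a,a)$. Let $Z_f\subset\p^3$ be the degeneracy scheme of multiplication by $\rho$,
$$ R_{a-2}\otimes\cO(-1)\longrightarrow(R_{a+1}/f)\otimes\cO . $$
Its points are the cubics which divide a member of $f$, so $\dim Z_f\leq1$. The Hilbert--Burch theorem gives an exact sequence
\begin{equation}\label{hb}
0\to\cO(-1)^{a-1}\to\cO^{a}\to\cI_{Z_f}(a-1)\to0 .
\end{equation}

Let $g\subset R_{b+1}$, $b\geq1$, be a second pencil without base points, and put $d=a+b+1$. The Schwarzenberger bundle
$$ \mathcal{S}=\coker\big(R_{d-3}\otimes\cO(-1)\stackrel{\rho}{\longrightarrow}R_d\otimes\cO\big) $$
has rank three. For $h\in R_d$, set
\begin{equation}\label{sigma}
\sigma(h)=\sum_{\rm cyclic}\frac{h(u_1)\,\beta_f(u_2,u_3)\,\beta_g(u_2,u_3)}{(u_1-u_2)(u_1-u_3)} .
\end{equation}
This is an alternating polynomial divided by the Vandermonde determinant. It is therefore a symmetric form of degree $d-2$ in each root, that is, a section of $\cO(d-2)$. It vanishes at $\rho$ when $\rho$ divides $h$. Thus (\ref{sigma}) defines a map $\sigma:\mathcal{S}\to\cO(d-2)$.

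\subsection{The instanton property}

Assume that no cubic divides both a member of $f$ and a member of $g$, so that $Z_f\cap Z_g=\emptyset$. This holds for general $g$, because $\rho\in Z_g$ is a condition of codimension at least two on $g$.

\begin{proposition}\label{image}
The image of $\sigma$ is $\cI_{Z_f}\cI_{Z_g}(d-2)$.
\end{proposition}

\begin{proof}
We work over the local ring $\cO$ of a point of $\p^3$. Choose the coordinate $u$ so that the roots of $\rho$ are finite, and choose the bases of the pencils so that $f_0$ and $g_0$ do not vanish at these roots. Then $\mathcal{S}$ is identified with the algebra $\mathcal{A}=\cO[u]/(\rho)$, which has the basis $1,u,u^2$. Write
$$ f_1/f_0=\alpha_0+\alpha_1u+\alpha_2u^2\quad\text{in }\mathcal{A}. $$
The cokernel of the map defining $Z_f$ is $\mathcal{A}/\langle f_0,f_1\rangle$, so the ideal of $Z_f$ is $(\alpha_1,\alpha_2)$. Put $e=u_1+u_2+u_3\in\cO$. Then
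$$ \beta_f(u_2,u_3)=-f_0(u_2)f_0(u_3)\,\lambda_f(u_1),\qquad \lambda_f(u)=\alpha_1+\alpha_2(e-u). $$
The factor $f_0(u_2)f_0(u_3)$ is the value at $u_1$ of the unit $\mathrm{Norm}(f_0)/f_0$ of $\mathcal{A}$. The coefficients of the linear polynomial $\lambda_f$ generate the ideal of $Z_f$. The same statements hold for $g$.

Let $\tau:\mathcal{A}\to\cO$ be the coefficient of $u^2$. By the Lagrange interpolation formula,
$$ \sigma(h)=\tau(h\,\eta\,\lambda_f\lambda_g) $$
for a unit $\eta\in\mathcal{A}$. The pairing $(h,h')\mapsto\tau(hh')$ is perfect. Hence the image of $\sigma$ is generated by the coordinates of $\lambda_f\lambda_g$ in the basis $1,u,u^2$. This product has degree at most two, so its coordinates are its coefficients as a polynomial.

By symmetry we may assume that our point is not in $Z_g$. Then one of the two coefficients of $\lambda_g$ is a unit, and the coefficients of $\lambda_f\lambda_g$ generate the same ideal as those of $\lambda_f$. This is the assertion.
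\end{proof}

\begin{theorem}
If $Z_f\cap Z_g=\emptyset$, then $\cE_{f,g}=\ker\sigma$ is a rank two instanton bundle of charge $ab$.
\end{theorem}

\begin{proof}
Let $\mathcal{J}$ be the image of $\sigma$. By Proposition \ref{image} and (\ref{hb}), it has local projective dimension at most one. Hence $\cE_{f,g}$ is locally free of rank two.

At each point one of the two ideal sheaves is trivial. The tensor product of the resolutions (\ref{hb}) for $f$ and $g$ is therefore a resolution
$$ 0\to\cO(-1)^{(a-1)(b-1)}\to\cO^{2ab-a-b}\to\cO(1)^{ab}\to\mathcal{J}\to0 . $$
The line bundles $\cO(-1)$, $\cO(-2)$ and $\cO(-3)$ have no cohomology. It follows that $\mathcal{J}(-2)$ and $\mathcal{S}(-2)$ have none, and so neither has $\cE_{f,g}(-2)$. In the Grothendieck group,
$$ [\cE_{f,g}]=[\mathcal{S}]-[\mathcal{J}]=(2ab+2)[\cO]-ab\,[\cO(-1)]-ab\,[\cO(1)] , $$
so that $c_1=0$ and $c_2=ab$. Finally, $H^0(\cE_{f,g}(-1))\subset H^0(\mathcal{S}(-1))=0$. Thus $\cE_{f,g}$ is $\mu$-semistable, and by the Grauert--M\"ulich theorem \cite{OSS} it is trivial on a general line. A framing along such a line makes it a point of $\mathcal{M}_{\C}(2,ab)$.
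\end{proof}

\appendix
\section{Perturbation of a linear map}

The following standard fact was used in the proof of Proposition \ref{key}.

\begin{proposition}\label{perturb}
Let $\Phi,\Phi':E\to F$ be linear maps of finite-dimensional complex vector spaces, and let $\theta:\ker\Phi\to\coker\Phi$ be induced by $\Phi'$. If $\theta$ is surjective, then $\Phi+\epsilon\Phi'$ is surjective for small $\epsilon\neq0$, and its kernel tends to $\ker\theta$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
Write $F=\Phi(E)\oplus F'$, with projections $\pi$ and $\pi'$, and put
$$ T_\epsilon=\Phi+\epsilon\,\pi\Phi'+\pi'\Phi' . $$
For $\epsilon\neq0$ we have $T_\epsilon=(\pi+\epsilon^{-1}\pi')(\Phi+\epsilon\Phi')$, so $T_\epsilon$ and $\Phi+\epsilon\Phi'$ have the same kernel and the same rank. The map $T_0$ has kernel $\ker\theta$, and it is surjective because $\theta$ is. Hence $T_\epsilon$ is surjective for small $\epsilon$, and its kernels form a vector bundle near $\epsilon=0$.
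\end{proof}

\begin{thebibliography}{99}

\bibitem{B} W. Barth, Irreducibility of the space of mathematical instanton bundles with rank 2 and $c_2=4$. Math. Ann. 258 (1981), 81--106.

\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers. Compositio Math. 126 (2001), 257--293.

\bibitem{D} S. K. Donaldson, Instantons and geometric invariant theory. Comm. Math. Phys. 93 (1984), 453--460.

\bibitem{ES} G. Ellingsrud, S. A. Str{\o}mme, Stable rank-2 vector bundles on $\p^3$ with $c_1=0$ and $c_2=3$. Math. Ann. 255 (1981), 123--135.

\bibitem{FJ} I. B. Frenkel, M. Jardim, Complex ADHM equations, sheaves on $\p^3$ and quantum instantons. arXiv preprint, 2004.

\bibitem{HT} M. Halic, R. Tajarod, On the rationality of the moduli space of instanton bundles on the projective 3-space. arXiv:1805.06414.

\bibitem{HL} M. Hauzer, A. Langer, Moduli spaces of framed perverse instantons on $\p^3$. arXiv:1003.5859.

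\bibitem{JV} M. Jardim, M. Verbitsky, Trihyperk\"ahler reduction and instanton bundles on $\C\p^3$. arXiv:1103.4431.

\bibitem{MT} D. Markushevich, A. Tikhomirov, Unirationality of instanton moduli space for small charges. arXiv:2412.02363.

\bibitem{N} H. Nakajima, Lectures on Hilbert schemes of points on surfaces. American Mathematical Society, 1999.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, Vector bundles on complex projective spaces. Birkh\"auser, 1980.

\bibitem{T} A. S. Tikhomirov, Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space. arXiv:1101.3016.

\end{thebibliography}

\end{document}
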